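\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsfonts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmIntr}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\struct}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Res}{\operatorname*{Res}}
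\newcommand{\Ell}{\operatorname{Ell}}

\begin{document}

\title[Localization without denominators]{Localization without denominators for push-forwards in Witt theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a fixed point formula for the push-forward to the Witt ring of the base field. It holds over every field of characteristic different from two, allows arbitrary fixed loci and inverts no integer, so it computes the torsion along with the signatures. We deduce a Bott residue formula with integer multiplicities for quadratic Euler numbers, a Weyl type formula for the invariant form on a self-dual representation of $\GL_n$, and versions of the Atiyah--Hirzebruch vanishing theorem and of Witten rigidity with values in the Witt ring.
\end{abstract}

\maketitle

\section{Introduction}

In oriented cohomology theories the main way to compute a push-forward is to localize it at the fixed points of a torus \cite{AB84,Th92,EG98}. The method rests on the fact that $B\Gm$ has many cohomology classes, which can be inverted at no cost.

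Theories in which the stable Hopf element $\eta$ is invertible also have push-forwards along projective morphisms. They were constructed in \cite{Ne09,CH11} for derived Witt groups and by A.~Ananyevskiy \cite{An16} for all representable theories. Push-forwards to a point with values in the Witt ring $\W(k)$ have since become the basic invariants of quadratic enumerative geometry. However, the computation behind the construction of \cite{An16} says that $\Proj^{2n}$ has the cohomology of a point. Hence $B\Gm$ is acyclic, and there is nothing to invert.

M.~Levine \cite{Le22} obtained localization theorems for Witt sheaf cohomology by replacing the torus with $\SL_2^n$, or with the normalizer of the torus in $\SL_2$. A.~D'Angelo \cite{DA24} extended the second approach to other theories, including Witt theory. For $\SL_2^n$ Levine needs a strong restriction on the orbits, which already excludes the plane of binary quadratic forms. For the normalizer he inverts an integer which may be even. As he points out in his introduction, this loses the $2$-primary information. All the torsion of $\W(k)$ is $2$-primary, so only signatures remain, and nothing remains if $k$ has no orderings. The lost part can be recovered when the problem has a smooth proper model over $\Z$ \cite{BW23}, but to our knowledge no general fixed point formula for it was available.

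In this paper we give such a formula. Let $k$ be a field of characteristic different from $2$ and let $G$ be a linear algebraic group over $k$. An \textit{admissible pair} in $G$ consists of a cocharacter $\tau\colon\Gm\to G$ and an element $s\in G(k)$ such that $s\tau(t)s^{-1}=\tau(t)^{-1}$ and $s=\tau'(-1)$ for some other cocharacter $\tau'$. In $\GL_n$ or $\PGL_n$ one takes for $s$ the antidiagonal permutation matrix and for $\tau$ a diagonal cocharacter with weights $x_i=-x_{n+1-i}$.

Let $X$ be a smooth projective $G$-variety of dimension $n$ and let $\F$ be an equivariant perfect complex with a nondegenerate invariant symmetric pairing $\F\otimes\F\to\omega_X[n]$. Its push-forward $\int_X\F\in\W(k)$ is the class of the Serre duality form on $H^0(X,\F)$. Consider a component $F$ of the fixed locus of $\tau$ such that $sF=F$. Let $N_+$ be the part of positive weight of its normal bundle and put
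\[
\F_{F,j}=\F|_F\otimes\det N_+[-\rk N_+]\otimes \Sym^jN_+\otimes s^*(\Sym^jN_+)^\vee .
\]
These complexes on $F$ are self-dual up to a twist by $s$, so that every weight space $H^0(F,\F_{F,j})_h$ carries a nondegenerate form. Let $w_h(F)\in\W(k)$ be the sum over $j\ge0$ of the classes of these forms. Our main result is the following (Theorem~\ref{t:loc} and Corollary~\ref{c:res}).

\begin{thmIntr}
In $\W(k)$ one has
\[
\int_X\F=\sum_{F=sF}\Bigl(w_0(F)+2\sum_{h<0}w_h(F)\Bigr),
\]
and all the sums involved are finite.
\end{thmIntr}

For Euler numbers and isolated fixed points this takes the following form (Theorem~\ref{t:bott}). We write $[a]=z^a-z^{-a}$.

\begin{thmIntr}
Let $E$ be an equivariantly oriented vector bundle of rank $n=2m$ over $X$. Suppose that every fixed component preserved by $s$ is a rational point $p$, and let $\pm a_j$ and $\pm b_j$, with $a_j>0$ and $b_j\ge 0$, be the weights of $T_pX$ and $E_p$. Then the Euler number of $E$ in $\W(k)$ equals
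\[
\sum_p n_p\langle u_p\rangle,\qquad n_p=\Res_{z=0}\ \frac{1+z}{1-z}\prod_{j=1}^m\frac{[b_j]}{[a_j]}\,\frac{dz}{z}\in\Z,
\]
where $u_p\in k^*$ is read off from the orientation at $p$.
\end{thmIntr}

Theorem~\ref{t:weyl} gives a family of examples in which the torsion is essential. It is a closed formula for the Witt class of the invariant form on an irreducible self-dual representation of $\GL_n$. The signature of this form was computed in \cite{KVX18}.

The localization theorem also carries two classical results on circle actions over to arbitrary fields: the vanishing theorem of Atiyah and Hirzebruch \cite{AH70}, and the rigidity theorem conjectured by Witten \cite{Wi88} and proved in \cite{Ta89,BT89}. For the precise statements see Theorems~\ref{t:ah} and~\ref{t:rigid}.

\begin{thmIntr}
Let $X$ be connected of dimension $2m$ and let $\theta$ be an equivariant square root of $\omega_X$. If $\tau$ acts nontrivially, then $\int_X\theta[m]=0$. The equivariant elliptic genus of $X$, an element of $\W(k)[z^{\pm1}][[q]]$, does not depend on $z$.
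\end{thmIntr}

The proof of the main theorem has two steps. First, replacing the form $b(x,y)$ by $b(x,sy)$ does not change its Witt class. The new form splits along the weights of $\tau$ and gives a Laurent polynomial over $\W(k)$, similar to the signature characters of \cite{Vo84}. Second, the operation $\G\mapsto\G\otimes s^*\G^\vee$ is additive modulo metabolic objects. It therefore transports Thomason's localization theorem from $K$-theory to Witt theory. Only the polynomials $1-z^j$ get inverted, and they are not zero divisors over any ring. The idea of using a torus together with an element that inverts it is due to Levine. We do not treat actions of a torus alone, nor arbitrary classes in Witt sheaf cohomology, for which no such formula exists (Remark~\ref{r:impossible}).

Section~2 introduces hermitian complexes and their characters, and Section~3 studies the operation $\G\mapsto\G\otimes s^*\G^\vee$. The localization theorem is proved in Section~4. Section~5 deals with isolated fixed points, and the last section is devoted to vanishing and rigidity.

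\section{Preliminaries on hermitian complexes}

Varieties are smooth, projective and of pure dimension over $k$. Tensor products, duals and pull-backs of complexes are derived. For Witt groups of triangulated categories we refer to \cite{Bal05}. Put $T=\Gm$ and $\Gamma=T\rtimes\{1,s\}$, where $sts^{-1}=t^{-1}$, and let $z$ be the standard character of $T$.

If $\Gamma$ acts on $X$, then $s^*$ is an involution of the category of $T$-equivariant perfect complexes on $X$, and $s^*z=z^{-1}$. A $\Gamma$-equivariant complex $\F$ comes with an isomorphism $s^*\F\cong\F$.

\begin{definition}
Let $K$ be a shift of a $\Gamma$-equivariant line bundle over $X$. A \textit{hermitian complex} with values in $K$ is a $T$-equivariant perfect complex $\F$ with a perfect pairing $h\colon\F\otimes s^*\F\to K$ such that $s^*h=\pm h$ after the two factors are exchanged. Tensor products and equivariant pull-backs of hermitian complexes are hermitian.
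\end{definition}

\begin{definition}
Let $\F$ be a hermitian complex with values in $\omega_X[\dim X]$ and let $H=\bigoplus_h H_h$ be the weight decomposition of $H^0(X,\F)$. The space $H^0(X,s^*\F)$ is $H$ with the opposite grading. Thus Serre duality gives a nondegenerate form on each $H_h$, which is symmetric or alternating. The \textit{Witt character} of $\F$ is
\[
\Psi_X(\F)=\sum_h\,[H_h]\,z^h\in\W(k)[z^{\pm1}],
\]
where alternating forms are counted as zero.
\end{definition}

We use two standard properties. The constructions involved are functorial, so they respect the action of $\Gamma$.

\begin{enumerate}
\item \textit{Witt invariance:} $\Psi_X$ is additive and vanishes on metabolic complexes, since the image of $H^0$ of a Lagrangian is a Lagrangian. A tensor product with a metabolic complex is metabolic \cite{GN03}. Hence $\Psi_X(\F\otimes\F')$ depends only on the Witt classes of $\F$ and $\F'$.
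\item \textit{Closed embeddings} \cite{CH11}: let $i\colon F\to X$ be an equivariant closed embedding of codimension $c$ with normal bundle $N$. Then $i_*$ takes hermitian complexes with values in $i^*K\otimes\det N[-c]$ to hermitian complexes with values in $K$. It satisfies the projection formula, and $\Psi_X\circ i_*=\Psi_F$.
\end{enumerate}

\begin{definition}
A \textit{symmetric complex} on $X$ is a perfect complex $\F$ with a perfect pairing $b\colon\F\otimes\F\to\omega_X[\dim X]$ which is symmetric up to sign. Its \textit{push-forward} $\int_X\F\in\W(k)$ is the class of the induced form on $H^0(X,\F)$. For the comparison with the motivic push-forward see \cite{LR20}.
\end{definition}

An admissible pair $(\tau,s)$ in $G$ gives a homomorphism $\Gamma\to G$. Using $s^*\F\cong\F$ we regard a $G$-equivariant symmetric complex as a hermitian one. The corresponding form on cohomology is $b_s(x,y)=b(x,sy)$.

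\begin{lemma}\label{l:value}
Let $\F$ be a $G$-equivariant symmetric complex and let $(\tau,s)$ be admissible. Then $\Psi_X(\F)$ is invariant under $z\mapsto z^{-1}$, and its value at $z=1$ is $\int_X\F$.
\end{lemma}

\begin{proof}
The element $s$ is an isometry of $b_s$ taking $H_h$ to $H_{-h}$, which gives the first claim. The value at $z=1$ is the class of $(H,b_s)$. Write $s=\tau'(-1)$. Both $b$ and $b_s$ are invariant under $\tau'$. For either form the subspace of positive $\tau'$-weight is totally isotropic, and its orthogonal is the subspace of nonnegative $\tau'$-weight. So both forms are Witt equivalent to their restrictions to the $\tau'$-invariants. There $s$ acts trivially, and the restrictions coincide.
\end{proof}

\section{Norms of equivariant complexes}

In this section we attach hermitian complexes to classes in equivariant $K$-theory. We denote by $K_T(X)$ the Grothendieck ring of $T$-equivariant vector bundles. It is also the Grothendieck group of equivariant perfect complexes.

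\begin{definition}
The \textit{norm} of a $T$-equivariant perfect complex $\G$ on a $\Gamma$-variety is the hermitian complex
\[
\nu(\G)=\G\otimes s^*\G^\vee
\]
with values in $\struct_X$. Its pairing with $s^*\nu(\G)=s^*\G\otimes\G^\vee$ is the product of the two evaluation maps.
\end{definition}

One has $\nu(\G\otimes\G')\cong\nu(\G)\otimes\nu(\G')$ and $\nu(s^*\G^\vee)\cong\nu(\G)$. The norm of the character $z$ is the character $z^2$ with the unit form. For a $\Gamma$-equivariant bundle $V$, the norm $\nu(V)$ is the hermitian complex attached to $\End V$ with the form $\operatorname{tr}(AB)$.

\begin{lemma}\label{l:additive}
Let $\F$ be a hermitian complex with values in $\omega_X[\dim X]$. The assignment $\G\mapsto\Psi_X(\F\otimes\nu(\G))$ defines an additive map
\[
\varphi_\F\colon K_T(X)\to\W(k)[z^{\pm1}].
\]
It satisfies $\varphi_\F(zx)=z^2\varphi_\F(x)$ and $\varphi_\F(x\cdot s^*y^\vee)=\varphi_\F(xy)$.
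\end{lemma}

\begin{proof}
Let $0\to\G'\to\G\to\G''\to0$ be an exact sequence of bounded complexes of equivariant vector bundles. The subcomplex $\mathcal I=\G'\otimes s^*\G''^\vee$ of $\nu(\G)$ is totally isotropic, and
\[
\mathcal I^\perp=\G'\otimes s^*\G^\vee+\G\otimes s^*\G''^\vee,\qquad \mathcal I^\perp/\mathcal I\cong\nu(\G')\perp\nu(\G'').
\]
Hence $\nu(\G)$ is Witt equivalent to $\nu(\G')\perp\nu(\G'')$. Quasi-isomorphic complexes have isometric norms, so $\varphi_\F$ is well defined. The two identities hold for classes of vector bundles and extend by additivity.
\end{proof}

Let $R$ be obtained from $\Z[z^{\pm1}]$ by inverting $1-z^j$ for all $j\ge1$, and put $K_T(X)_R=K_T(X)\otimes_{\Z[z^{\pm1}]}R$. The lemma extends $\varphi_\F$ to a map
\[
\varphi_\F\colon K_T(X)_R\to\W(k)\otimes_\Z R
\]
with the same properties. The target contains $\W(k)[z^{\pm1}]$, and it embeds both in $\W(k)((z))$ and in $\W(k)((z^{-1}))$. Thus this localization loses no information.

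\begin{lemma}\label{l:det}
There are signs $\varepsilon_r$ with the following properties. For a $T$-equivariant bundle $U$ of rank $r$ over a $\Gamma$-variety $F$, let $D(U)$ be the hermitian complex $\det U[-r]$ with values in $\det(U\oplus s^*U)[-2r]$, the pairing being $\varepsilon_r$ times the exterior product.
\begin{enumerate}
\item Let $i\colon F\to X$ be an equivariant closed embedding. Let $S\supset F$ be a $T$-stable closed subscheme of $X$ such that near $F$ the schemes $S$ and $sS$ are smooth and meet transversally in $F$. Then $\nu(\struct_S)\cong i_*D(N_{F/S})$ near $F$.
\item $D(U\oplus U')\cong D(U)\otimes D(U')$.
\item $D(s^*U)$ is isometric to $D(U)\otimes\nu(\det U^\vee)$ with the pairing multiplied by $(-1)^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $U=N_{F/S}$. By transversality, $N_{F/X}=U\oplus s^*U$ and $N_{sS/X}|_F=U$. Near $F$ we get canonical isomorphisms
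\[
\nu(\struct_S)=\struct_S\otimes\struct_{sS}^\vee\cong\struct_S\otimes\det N_{sS/X}[-r]\cong i_*\det U[-r].
\]
This complex and the dual of its $s$-transform are sheaves placed in the same degree. Each of the two pairings to be compared is therefore a morphism of sheaves, and we may compare them locally, forgetting the equivariant structure.

Choose local equations $x_1,\dots,x_r$ of $S$ and $y_1,\dots,y_r$ of $sS$, and resolve $\struct_S$ and $\struct_{sS}$ by the Koszul complexes $\Kos(x)$ and $\Kos(y)$. Under the self-duality of these complexes the evaluation maps become their multiplication pairings. The pairing of $\nu(\struct_S)$ thus becomes the multiplication pairing of $\Kos(x,y)$, up to a sign depending only on $r$. The latter is the push-forward of the unit form on $F$ for the trivialization of $\det N_{F/X}$ given by $(x,y)$, see \cite[\S 2.2]{BW23}. This proves (1) and determines $\varepsilon_r$.

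(2) The norm, the Koszul complexes and their multiplication pairings are compatible with tensor products. Hence so is the local model that defines the signs.

(3) We have $\det U\otimes\nu(\det U^\vee)=s^*\det U$. The two pairings differ by exchanging two blocks of $r$ vectors in an exterior product.
\end{proof}

For a vector bundle $E$ let $\Kos(E)=\bigoplus_j\Lambda^jE^\vee[j]$, with zero differential and with the multiplication pairing into $\det E^\vee[\rk E]$. Its class in $K$-theory is $\lambda_{-1}(E^\vee)$, where $\lambda_x(V)=\sum_j x^j\Lambda^jV$.

\begin{lemma}\label{l:koszul}
Let $E=U\oplus s^*U$, with $s$ exchanging the summands. Then
\[
\Kos(E)\cong\nu(\Kos(U))\otimes s^*\det U^\vee[\rk U]
\]
as hermitian complexes. The pairing on the last factor is the exterior product, up to a sign depending only on $\rk U$.
\end{lemma}

\begin{proof}
Put $A=\Kos(U)$ and $\ell=\det U^\vee[\rk U]$, and let $\beta\colon A\otimes A\to\ell$ be the multiplication pairing. It is symmetric, because $A$ is graded commutative. We have $\Kos(E)=A\otimes s^*A$. Its hermitian pairing with $s^*A\otimes A$ pairs the two copies of $A$ by $\beta$ and the two copies of $s^*A$ by $s^*\beta$. Identify $s^*A$ with $s^*A^\vee\otimes s^*\ell$ by means of $s^*\beta$. Since $\beta$ is symmetric, both pairings turn into evaluation maps, and what is left is the tautological pairing $s^*\ell\otimes\ell\to\ell\otimes s^*\ell$.
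\end{proof}

\section{The localization theorem}

Let $X$ be a $\Gamma$-variety. The involution $s$ permutes the connected components of $X^T$, and we call a component $F$ \textit{stable} if $sF=F$. The normal bundle of a stable component splits according to the sign of the weights as $N=N_+\oplus N_-$, and $N_-\cong s^*N_+$. For a hermitian complex $\F$ with values in $\omega_X[\dim X]$ put
\[
\F_F=\F|_F\otimes D(N_+).
\]
This is a hermitian complex on $F$ with values in $\omega_F[\dim F]$.

\begin{theorem}\label{t:loc}
For every hermitian complex $\F$ with values in $\omega_X[\dim X]$ and every $x\in K_T(X)$ one has, in $\W(k)\otimes R$,
\[
\varphi_\F(x)=\sum_{F\ \mathrm{stable}}\varphi_{\F_F}\Bigl(\frac{x|_F}{\lambda_{-1}(N_+)}\Bigr).
\]
In particular, in $\W(k)((z))$,
\[
\Psi_X(\F)=\sum_{F\ \mathrm{stable}}\ \sum_{j\ge0}\Psi_F\bigl(\F_F\otimes\nu(\Sym^jN_+)\bigr).
\]
\end{theorem}

\begin{proof}
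By Thomason's theorem \cite{Th92}, the push-forward $\bigoplus_FK_T(F)_R\to K_T(X)_R$ and the restriction in the opposite direction are isomorphisms, and the classes $\lambda_{-1}(N^\vee)$ are invertible. Here $F$ runs over all the components of $X^T$. Write $x=\sum_Fx_F$, where $x_F$ restricts to $x|_F$ on $F$ and to zero on the other components. The class $x_F$ is an $R$-linear combination of classes of complexes $\HH$ supported on $F$.

The support of $\nu(\HH)$ lies in $F\cap sF$. Hence $\varphi_\F(x_F)=0$ unless $F$ is stable.

Let $F$ be stable, with embedding $i$. Let $S$ be the closure of the attracting set of $F$. By the theorem of Bia{\l}ynicki-Birula \cite{BB73,He81}, $S$ is smooth near $F$ and $N_{F/S}=N_+$. Then $N_{F/sS}=N_-$, so Lemma~\ref{l:det}(1) applies. For $\HH$ supported on $F$ the complex $\F\otimes\nu(\HH)\otimes\nu(\struct_S)$ is supported on $F$ as well, and it can be computed in a neighbourhood of $F$. The projection formula gives
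\[
\F\otimes\nu(\HH\otimes\struct_S)\cong i_*\bigl(\F_F\otimes\nu(i^*\HH)\bigr).
\]
By Lemma~\ref{l:additive} it follows that
\[
\varphi_\F(y\cdot[\struct_S])=\varphi_{\F_F}(i^*y)\quad\text{for all } y\in i_*K_T(F)_R .
\]
We have $i^*[\struct_S]=\lambda_{-1}(N_-^\vee)$. Choose $y$ with $i^*y=x|_F/\lambda_{-1}(N_-^\vee)$. Then $y\cdot[\struct_S]=x_F$, because both sides have the same restriction to $X^T$. Finally $N_-^\vee=s^*N_+^\vee$, so by Lemma~\ref{l:additive} we may replace $N_-^\vee$ by $N_+$ inside $\varphi_{\F_F}$. This proves the first formula.

For the second one take $x=1$ and expand $1/\lambda_{-1}(N_+)=\sum_j\Sym^jN_+$. The weights of $\Sym^jN_+$ are at least $j$, so the series converges.
\end{proof}

\begin{corollary}\label{c:res}
Let $\F$ be a $G$-equivariant symmetric complex and let $(\tau,s)$ be an admissible pair. Let $\sum_hw_h(F)z^h\in\W(k)((z))$ be the contribution of a stable component $F$ to $\Psi_X(\F)$. Then
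\[
\int_X\F=\sum_{F\ \mathrm{stable}}\Bigl(w_0(F)+2\sum_{h<0}w_h(F)\Bigr).
\]
\end{corollary}

\begin{proof}
Write $\Psi_X(\F)=\sum_hc_hz^h$. By Lemma~\ref{l:value} we have $c_h=c_{-h}$ and $\int_X\F=c_0+2\sum_{h<0}c_h$. By the theorem, $c_h=\sum_Fw_h(F)$.
\end{proof}

\begin{remark}\label{r:polar}
Lemma~\ref{l:det}(3) gives
\begin{equation}\label{e:flip}
\varphi_{\F\otimes D(s^*V)}(x)=(-1)^{\rk V}\varphi_{\F\otimes D(V)}(x\cdot\det V^\vee).
\end{equation}
Since $\lambda_{-1}(V^\vee)=(-1)^{\rk V}\det V^\vee\cdot\lambda_{-1}(V)$, the contribution of $F$ does not change if $N_+$ is replaced, both in $\F_F$ and in the denominator, by any sum $U$ of weight subbundles such that $N=U\oplus s^*U$.
\end{remark}

\begin{remark}\label{r:impossible}
In equivariant Witt sheaf cohomology the restriction to the fixed locus does not determine the push-forward. Let $V$ be the representation with weights $\pm4$ of the normalizer of the torus in $\SL_2$, let $X=\Proj(k\oplus V)$ and let $p=\Proj(k)$. The equivariant class of $p$ has degree $1$. Its restriction to $X^T$ is the Euler class of $V$, placed at $p$. This class is divisible by $2$ \cite{Le19}, so it vanishes over $\mathbb C$. Thus the integers in \cite{Le22} cannot simply be dropped.
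\end{remark}

\section{Isolated fixed points}

In this section $(\tau,s)$ is an admissible pair in $G$ and $X$ is a $G$-variety.

\begin{definition}
Let $E$ be an equivariant bundle of rank $\dim X$. An \textit{equivariant orientation} of $E$ is an equivariant line bundle $L$ with an equivariant isomorphism $\rho\colon L^{\otimes2}\to\omega_X\otimes\det E$. It makes $\Kos(E)\otimes L$ a symmetric complex, and
\[
n(E)=\int_X\Kos(E)\otimes L
\]
is the \textit{Euler number} of $E$.
\end{definition}

By \cite[\S 1]{BW23} this is the image in $\W(k)$ of the degree of the Chow--Witt Euler class. It is also the sum of the local indices of any section with isolated zeros.

Let $\dim X=2m$ and let the rational point $p$ be a stable component. Choose a basis $v_1,\dots,v_m$ of the positive part of $T_pX$, with weights $a_j$. If $E_p^T=0$, choose in the same way $e_1,\dots,e_m\in E_p$, with weights $b_j$. For $0\ne l\in L_p$ define $u_p\in k^*$ by
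\[
\rho(l\otimes sl)=u_p\cdot\frac{e_1\wedge se_1\wedge\dots\wedge e_m\wedge se_m}{v_1\wedge sv_1\wedge\dots\wedge v_m\wedge sv_m}.
\]
The square class of $u_p$ does not depend on the choices.

\begin{theorem}\label{t:bott}
Suppose that all stable components are rational points. Then
\[
\Psi_X(\Kos(E)\otimes L)=\sum_p\langle u_p\rangle\prod_{j=1}^m\frac{[b_j]}{[a_j]},\qquad
n(E)=\sum_p\langle u_p\rangle\Res_{z=0}\ \frac{1+z}{1-z}\prod_{j=1}^m\frac{[b_j]}{[a_j]}\,\frac{dz}z,
\]
where $p$ runs over the stable points with $E_p^T=0$.
\end{theorem}

\begin{proof}
If $E_p^T\ne0$, then the $\Gamma$-module $E_p$ has a one-dimensional direct summand. The Koszul complex of a line is metabolic, so $p$ contributes zero.

Otherwise Lemma~\ref{l:koszul} applies to the positive part $U$ of $E_p$. The weight of $L_p$ is zero, since $L_p$ is a character of $\Gamma$. Hence $(\Kos(E)\otimes L)_p$ is the product of $\nu(\Kos(U))$ and a line in degree zero. This line has weight $\sum a_j+\sum b_j$ and form $\pm u_p$, with a sign depending only on $m$. By Theorem~\ref{t:loc} the contribution of $p$ is
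\[
\pm\langle u_p\rangle\prod_j\frac{z^{a_j+b_j}(1-z^{-2b_j})}{1-z^{2a_j}}=\sigma_m\langle u_p\rangle\prod_j\frac{[b_j]}{[a_j]}
\]
for a universal sign $\sigma_m$. To find it take $k=\mathbb Q$, $G=\GL_3$, $\tau$ with weights $(1,0,-1)$, $X=(\Proj^2)^m$, $E=TX$ and $L=\struct_X$. There is one stable point, with $u_p=1$ and $b_j=a_j$. The Euler number is $(2\langle1\rangle+\langle-1\rangle)^m=1$, so $\sigma_m=1$.

The second formula follows from Corollary~\ref{c:res}, as $(1+z)/(1-z)=1+2z+2z^2+\cdots$.
\end{proof}

In particular, $n(E)$ lies in the subgroup of $\W(k)$ generated by the forms $\langle u_p\rangle$.

We turn to representations. Let $\operatorname{char}k=0$ and $m=\lfloor n/2\rfloor$. Let $V_\lambda$ be the irreducible representation of $\GL_n$ with highest weight $\lambda$, and assume that $\lambda_i=-\lambda_{n+1-i}$. It has an invariant symmetric form, unique up to a scalar. For $e=(e_1,\dots,e_m)$ put
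\[
P(e)=\prod_{i<j}(e_i^2-e_j^2)\ \text{ for even } n,\qquad P(e)=\prod_ie_i\prod_{i<j}(e_i^2-e_j^2)\ \text{ for odd } n.
\]
Put $\delta(e)=P(e)/P(n-2,n-4,\dots,n-2m)$, multiplied by $2$ if $n$ is even and no $e_i$ vanishes. For nonnegative $e_i\equiv n\pmod2$ the number $\delta(e)$ is zero or, up to sign, the dimension of an irreducible representation of $\mathrm O_n$.

\begin{theorem}\label{t:weyl}
Let $d_i=2\lambda_i+n-2i$ for $1\le i\le m$. After a suitable scaling, the invariant form on $V_\lambda$ has Witt class
\[
\sum_{a}(-1)^{a_1+\dots+a_m}\,\delta(d-2a)\Bigl\langle\prod_{i=1}^m\binom{d_i}{a_i}\Bigr\rangle,
\]
where $a$ runs over the integer vectors with $0\le a_i\le d_i/2$.
\end{theorem}

\begin{proof}
Let $X$ be the variety of flags in $k^n$ with successive quotients $Q_1,\dots,Q_m$ of rank two, followed by a line if $n$ is odd. Put $l_i=(d_i+1)/2$. Let $\mathcal V$ be the irreducible homogeneous bundle whose highest weight, shifted by the half-sum of the positive roots, is $(l_1,-l_1,\dots,l_m,-l_m)$, followed by $0$ if $n$ is odd. It is the product of $\bigotimes_i\Sym^{d_i}Q_i$ and a line bundle. Serre duality negates the shifted weight and reverses each block, so $\mathcal V^\vee\otimes\omega_X\cong\mathcal V$. By the Borel--Weil--Bott theorem the only nonzero cohomology group of $\mathcal V$ is $V_\lambda$. Hence a shift $\F$ of $\mathcal V$ is an equivariant symmetric complex with $H^0(X,\F)=V_\lambda$.

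Let $s$ be antidiagonal and let $\tau$ have general weights $\pm x_1,\dots,\pm x_m$, and $0$ if $n$ is odd. The stable components are the $m!$ coordinate flags in which every $Q_i$ has a pair of opposite weights. In the monomial basis of $\Sym^d\langle u,v\rangle$ the invariant pairing of $u^{d-a}v^a$ with $u^av^{d-a}$ is $(-1)^a\binom da^{-1}$, and $s$ exchanges $u$ and $v$. Put
\[
\psi_d(z)=\sum_{a=0}^d(-1)^a\Bigl\langle\binom da\Bigr\rangle z^{d-2a}.
\]
Let $\Delta=\prod_{i<j}[x_i-x_j][x_i+x_j]$, multiplied by $\prod_i[x_i]$ if $n$ is odd. By Theorem~\ref{t:loc} and Remark~\ref{r:polar}, the flag where $Q_i$ has weights $\pm x_i$ contributes $\langle c\rangle\prod_i\psi_{d_i}(z^{x_i})/\Delta$, with $c\in k^*$ independent of $x$. The other stable flags are its translates by permutation matrices which commute with $s$ and permute the $x_i$. Therefore
\[
\Psi_X(\F)=\langle c\rangle\det\bigl(\psi_{d_i}(z^{x_j})\bigr)/\Delta .
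\]
Put $\chi_0=1$ and $\chi_e(z)=z^e+(-1)^nz^{-e}$ for $e>0$. Then $\psi_d=\sum_{a\le d/2}(-1)^a\langle\binom da\rangle\chi_{d-2a}$ for $d\equiv n\pmod 2$. By the Weyl character and dimension formulas for the orthogonal group, $\det(\chi_{e_i}(z^{x_j}))/\Delta$ lies in $\Z[z^{\pm1}]$ and takes the value $\delta(e)$ at $z=1$. It remains to apply Lemma~\ref{l:value}.
\end{proof}

For the adjoint representation the formula gives $n\langle1\rangle-\langle n\rangle$, the class of the root lattice $A_{n-1}$. Over $\mathbb Q$ this class is not determined by its signature.

\section{Vanishing and rigidity}

In this section $(\tau,s)$ is an admissible pair in $G$, $X$ is a connected $G$-variety of dimension $2m$, and $\theta$ is an equivariant line bundle with an equivariant isomorphism $\theta^{\otimes2}\cong\omega_X$. Then $\theta[m]$ is a symmetric complex, and $\int_X\theta[m]$ is the analogue of the $\widehat A$-genus. On a stable component $\theta$ has weight zero, because $s$ reverses weights.

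\begin{theorem}\label{t:ah}
If $\tau$ acts nontrivially on $X$, then $\Psi_X(\theta[m])=0$ and $\int_X\theta[m]=0$.
\end{theorem}

\begin{proof}
Every stable component has $N_+\ne0$. Hence $\det N_+$ has positive weight, and Theorem~\ref{t:loc} shows that $\Psi_X(\theta[m])\in z\W(k)[[z]]$. Both claims follow from Lemma~\ref{l:value}.
\end{proof}

\begin{definition}
Put $\epsilon_j=(-1)^{j+1}$ and
\[
\Theta(V)=\prod_{j\ge1}\lambda_{-q^j}(V)^{\epsilon_j}=\bigotimes_{j\ \mathrm{odd}}\Lambda_{-q^j}V\otimes\bigotimes_{j\ \mathrm{even}}\Sym_{q^j}V .
\]
The map $V\mapsto\int_X\theta[m]\otimes\End V$ is additive, by Lemma~\ref{l:additive} for the trivial action. Its value on $\Theta(TX)$ is the \textit{elliptic genus} $\Ell(X)\in\W(k)[[q]]$. The \textit{equivariant elliptic genus} is
\[
\Phi(z,q)=\varphi_{\theta[m]}(\Theta(TX))\in\W(k)[z^{\pm1}][[q]].
\]
By Lemma~\ref{l:value} one has $\Phi(1,q)=\Ell(X)$.
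\end{definition}

\begin{theorem}\label{t:rigid}
The series $\Phi(z,q)$ does not depend on $z$.
\end{theorem}

The proof follows the strategy of Taubes and of Bott--Taubes \cite{Ta89,BT89}, which passes through the fixed loci of the subgroups $\mu_M\subset T$. Since $\W(k)$ has torsion, we work with formal expansions instead of meromorphic functions.

\begin{proof}
Consider the formal product
\[
g(V)=\frac{\Theta(V)\Theta(V^\vee)}{\lambda_{-1}(V)}=\prod_{j\ge0}\lambda_{-q^j}(V)^{\epsilon_j}\prod_{j\ge1}\lambda_{-q^j}(V^\vee)^{\epsilon_j}.
\]
In expressions such as $g(q^bV)$ we treat $q^b$ as a line bundle. The identity $\lambda_{-x}(V^\vee)=(-x)^{\rk V}\det V^\vee\cdot\lambda_{-1/x}(V)$ gives
\begin{equation}\label{e:g}
g(V^\vee)=(-1)^{\rk V}\det V\cdot g(V),\qquad g(q^2V)=q^{-\rk V}g(V),
\end{equation}
and shifting the index gives
\begin{equation}\label{e:half}
g(qV)=\lambda_{-1}(V^\vee)\,\Theta(V)^{-1}\Theta(V^\vee)^{-1}.
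\end{equation}

For a stable component $F$ let $N_a$ be the subbundle of weight $a$ in $N$. Let $\kappa_F=\sum_{a>0}a\rk N_a$ be the weight of $\det N_+$, and write $\varphi_F$ for the map attached to $\theta[m]\otimes D(N_+)$. It sends $K_0(F)z^h$ to $\W(k)z^{2h+\kappa_F}$. By Theorem~\ref{t:loc} and Lemma~\ref{l:additive},
\begin{equation}\label{e:phi}
\Phi=\sum_{F\ \mathrm{stable}}\varphi_F\Bigl(\Theta(TF)\prod_{a>0}g(N_a)\Bigr).
\end{equation}

{\bf Expansions.} Call a real number $t$ regular if $at\notin\Z$ for all the weights $a$ in \eqref{e:phi}. The other values form a discrete set of rational numbers. Give $q^jz^h$ the degree $j+th$ and complete $K_0(F)[q^{\pm1},z^{\pm1}]$ with respect to this degree. For regular $t$ the term of lowest degree of every factor of $g(N_a)$ is a unit, and the factors tend to $1$. So $g(N_a)$ converges in the completion. Applying $\varphi_F$ coefficientwise, we obtain from the right-hand side of \eqref{e:phi} a formal series $\Phi_t$ in $q^{\pm1},z^{\pm1}$ with coefficients in $\W(k)$. It is locally constant in $t$, and $\Phi_t=\Phi$ for small $t>0$.

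For $u\in\mathbb Q$ let $S_u$ be the substitution $z\mapsto q^{u/2}z$ in such series. Under $\varphi_F$ it corresponds to the substitution $z\mapsto q^uz$ in $K$-theory, followed by multiplication by $q^{u\kappa_F/2}$. Hence $S_u\Phi_{u+t}$ is the expansion at $t$ of
\begin{equation}\label{e:xi}
\Xi_u=\sum_{F\ \mathrm{stable}}\varphi_F\Bigl(\Theta(TF)\prod_{a>0}q^{au\rk N_a/2}\,g(q^{au}N_a)\Bigr).
\end{equation}
For $u=2$ the second identity in \eqref{e:g} yields
\begin{equation}\label{e:period}
S_2\Phi_{t+2}=\Phi_t .
\end{equation}

{\bf Crossing a rational value.} Fix $u\in\mathbb Q$ and let $M$ be the least positive integer with $Mu\in2\Z$. We may regard $\Xi_u$ as a Laurent series in $q^{1/M}$ with coefficients in $\W(k)\otimes R$. For small $t>0$ the series $S_u\Phi_{u+t}$ and $S_u\Phi_{u-t}$ are obtained by expanding these coefficients in powers of $z$ and of $z^{-1}$ respectively. We claim that the coefficients are Laurent polynomials, so that $\Phi_{u+t}=\Phi_{u-t}$.

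For a weight $a$ define $b(a)\in(-1,1]$ by $b(a)\equiv au\pmod{2\Z}$. This number determines, and is determined by, the class of $a$ modulo $M$. Let $U\subset N$ be the sum of the $N_a$ with $0<b(a)<1$ and of the $N_a$ with $a>0$ and $b(a)\in\{0,1\}$. Then $N=U\oplus s^*U$.

The summand of $F$ in \eqref{e:xi} does not change when some $N_a$ is replaced by $N_{-a}=s^*N_a$, both in the product and in $D(N_+)$. Indeed, by Lemma~\ref{l:additive} and \eqref{e:g} the factor belonging to $N_a$ gets multiplied by $(-1)^{\rk N_a}\det N_a$, and this is cancelled by \eqref{e:flip}. So we may replace $N_+$ by $U$. The second identity in \eqref{e:g} then allows us to replace $au$ by $b(a)$. The summand becomes
\begin{equation}\label{e:summand}
\varphi_{\theta[m]\otimes D(U)}\Bigl(\Theta(TF)\prod_{N_a\subset U}q^{b(a)\rk N_a/2}\,g(q^{b(a)}N_a)\Bigr).
\end{equation}

Let $Y$ be the connected component of $X^{\mu_M}$ that contains $F$. It is smooth, since $\mu_M$ is diagonalizable, and it is preserved by $\Gamma$. Decompose $TX|_Y=\bigoplus_bT_b$ according to the characters of $\mu_M$, indexed by $b\in(-1,1]$. Then $T_0=TY$, the bundle $E=T_1$ is $\Gamma$-equivariant, and $s^*T_b=T_{-b}$ for $|b|<1$. Put $T_+=\bigoplus_{0<b<1}T_b$ and
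\[
\F^Y=\theta[m]|_Y\otimes D(T_+)\otimes\det E[-\rk E]\otimes\Kos(E),
\]
where $\det E[-\rk E]$ is paired with itself tautologically. By adjunction $\F^Y$ is a hermitian complex with values in $\omega_Y[\dim Y]$. Put also
\[
\xi_Y=q^{c_Y}\,\Theta(TY)\,\Theta(E)^{-1}\prod_{0<b<1}g(q^bT_b),\qquad c_Y=\tfrac12\sum_{0<b\le1}b\rk T_b .
\]
All the exponents $j+b$ and $j-b$ occurring in $g(q^bT_b)$ are positive. Hence $\xi_Y$ has coefficients in $K_T(Y)$, and $\varphi_{\F^Y}(\xi_Y)$ has coefficients in $\W(k)[z^{\pm1}]$.

We compute $\varphi_{\F^Y}(\xi_Y)$ by Theorem~\ref{t:loc}. On a stable component $F\subset Y$ let $N^Y_+$ and $E_+$ be the positive parts of $N_{F/Y}$ and of $E|_F$. Then $E|_F=E_+\oplus s^*E_+$ and $U=T_+|_F\oplus E_+\oplus N^Y_+$. Lemmas~\ref{l:koszul} and~\ref{l:det}(2) give
\[
\F^Y|_F\otimes D(N^Y_+)\cong\theta[m]\otimes D(U)\otimes\nu(\Kos(E_+)),
\]
up to a sign of the pairing which depends only on $\rk E$. Inside $\varphi$ we may replace $\Theta(TY)/\lambda_{-1}(N^Y_+)$ by $\Theta(TF)g(N^Y_+)$. By \eqref{e:half} we may also replace $\lambda_{-1}(E_+^\vee)\Theta(E)^{-1}$ by $g(qE_+)$. Thus the contribution of $F$ is \eqref{e:summand}, up to a sign which depends only on $Y$. Therefore
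\[
\Xi_u=\sum_Y\pm\varphi_{\F^Y}(\xi_Y),
\]
where $Y$ runs over the components of $X^{\mu_M}$ containing a stable component. This proves the claim.

{\bf Conclusion.} We have shown that $\Phi_t=\Phi$ for every regular $t$. By \eqref{e:period}, $\Phi(qz,q)=\Phi(z,q)$. So the coefficient $c_{h,j}$ of $z^hq^j$ in $\Phi$ satisfies $c_{h,j+h}=c_{h,j}$ for all integers $h$ and $j$. Since $c_{h,j}=0$ for $j<0$, it vanishes whenever $h\ne0$.
\end{proof}

\begin{corollary}
Let $\operatorname{char}k=0$ and $G=\PGL_2$. Then $\Ell(X)$ does not change when $(X,\theta)$ is twisted by a $G$-torsor over $k$.
\end{corollary}

\begin{proof}
Take $\tau(t)=\operatorname{diag}(t,1)$. A representation of $G$ with a nondegenerate invariant symmetric form is an orthogonal sum $\bigoplus_jV_j\otimes M_j$, where $V_j$ is irreducible of dimension $2j+1$ and $M_j$ is a quadratic space. If $j$ is the largest index with $M_j$ not hyperbolic, then $z^j$ has a nonzero coefficient in the Witt character. By Theorem~\ref{t:rigid}, every coefficient of the elliptic genus is therefore equivariantly Witt equivalent to a form with trivial action. Twisting commutes with cohomology, preserves equivariant Witt equivalence and does not change forms with trivial action.
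\end{proof}

\end{document}
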